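\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\V}[1]{\mathbf{#1}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\ct}{\tilde{c}}
\newcommand{\stt}{\tilde{s}}
\newcommand{\vt}{\tilde{\mathbf{v}}}
\newcommand{\Xh}{\hat{X}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\title{Optimal Shrinkage of Singular Values\\ by Tridiagonalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider denoising of a low-rank matrix, observed in white noise, by
shrinkage of its singular values. Gavish and Donoho showed that, for an
orthogonally invariant and decomposable loss, a $2$-by-$2$ minimization
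problem produces a shrinker that asymptotically dominates all conservative
shrinkers. Their proof rests on the spectral theory of finite-rank
perturbations of random matrices. We give a short proof that quotes no theorem
of random matrix theory. After a change of bases, the data matrix is close in
operator norm to a direct sum of deterministic tridiagonal matrices, one for
each signal singular value. Two geometric sequences then give the bulk edge,
the phase transition, the location of each outlier and the angles of its
singular vectors. Repeated signal singular values need no extra argument. We
also show that continuity of the loss, which the original proof uses tacitly,
cannot be omitted.
\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that an $m$-by-$n$ matrix $X$ of small rank is to be estimated from
one observation $Y=X+Z/\sqrt{n}$, where $Z$ is white noise. Let
$Y=\sum_{i} y_i\V{v}_i\vt_i'$ be a singular value decomposition. Each
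function $\eta:[0,\infty)\to[0,\infty)$, called a {\em shrinker}, defines an
estimator
\begin{equation}\label{shrink:eq}
  \Xh_\eta(Y)=\sum_{i}\eta(y_i)\,\V{v}_i\vt_i'\,.
\end{equation}

The best $\eta$ for Frobenius loss, when the dimensions grow and the rank
stays fixed, was studied by Perry \cite{Perry} and by Shabalin and Nobel
\cite{SN}. Gavish and Donoho \cite[Theorem 1]{GD} treated a whole class of
losses. They proved that the asymptotic loss splits into terms, one per signal
singular value, and that a single shrinker minimizes all terms at once. Their
framework has since been used, for example, to correct the operator norm
shrinker for non-square matrices \cite{Leeb} and to handle heteroscedastic
noise \cite{LR}.

The answer involves only $2$-by-$2$ matrices and a few square roots, and one
may ask: {\em Is there a proof as elementary as the answer?} We give one here.
It shows that the splitting is already present in the data matrix, before any
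singular value is computed. In suitable bases, $Y$ is nearly a direct sum of
nonnegative matrices, each resembling
\begin{equation}\label{J:eq}
  J(x)=\begin{bmatrix}
    x & 1 & & \\
    \sqrt{\beta} & 0 & 1 & \\
    & \sqrt{\beta} & 0 & \ddots\\
    & & \ddots & \ddots
  \end{bmatrix},
\end{equation}
where $x$ is a singular value of $X$ and $\beta$ is the limit of $m/n$. When
$J(x)$ has an outlying singular value, its singular vectors can be written
down and checked by hand.

\subsection{Tridiagonalization vs.\ the resolvent method}

The proof in \cite{GD} imports the limits of the leading singular values and
vectors from Benaych-Georges and Nadakuditi \cite{BGN}. Those limits require
the Marchenko--Pastur law, convergence of the largest noise singular value,
concentration of bilinear forms in the resolvent, an analysis of the zeros of
a $2r$-by-$2r$ determinant, and evaluation of an integral transform and its
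derivative. Signal and estimator are then brought to approximate block form by
a Gram--Schmidt argument, whose rank-$r$ case is deferred to Donoho, Gavish
and Johnstone \cite{DGJ}. A last lemma joins two shrinkers at a crossing
point. The later treatments known to us also start from the limits of the
singular values and vectors.

Our proof replaces all of these steps. Its tools are a Gaussian tail bound,
Weyl's inequalities and the Weierstrass approximation theorem.

Reducing Gaussian matrices to sparse form is an old idea, due to Trotter
\cite{Trotter}, Silverstein \cite{Silverstein}, and Dumitriu and Edelman
\cite{DE}. Two works are especially close to ours. Bloemendal and Vir\'ag
\cite{BV} introduced band forms that commute with a rank-$r$ perturbation, in
order to study edge fluctuations of spiked Wigner and Wishart matrices. Our
Lemma \ref{band:lem} is their algorithm, arranged so that it fixes both the
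left and the right signal vectors. Holcomb and Vir\'ag \cite{HV} give quick
proofs of the top eigenvalue limit and of the rank-one phase transition for
the Gaussian orthogonal ensemble, by comparing the tridiagonal model with an
operator on the half-line. Our Lemma \ref{chain:lem} is a rectangular
counterpart of that argument. The $2$-by-$2$ blocks, and the idea of
minimizing the loss block by block, belong to \cite{GD,DGJ}.

\section{Preliminaries}

We write $M'$ for the transpose of $M$, $\V{e}_1$ for a first coordinate
vector, and $\oplus$ for the direct sum of possibly rectangular blocks. The
symbol $\norm{\cdot}$ is the Euclidean norm of a vector and the operator norm
of a matrix, and $o(1)$ is a matrix whose norm tends to zero. Inequalities
between matrices or vectors are entrywise. To {\em rotate} a set of rows (or
columns) is to apply an orthogonal matrix to that set. A {\em standard
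Gaussian} matrix has i.i.d.\ $N(0,1)$ entries, and $\chi_d$ is the length of a
standard Gaussian vector in $\mathbb{R}^d$.

If $\eta(0)=0$, then $\Xh_\eta(M)=h(MM')M$, where $h(t)=\eta(\sqrt t)/\sqrt t$
and $h(0)=0$. Hence the map $\Xh_\eta$ commutes with rotations of rows and
columns, and with direct sums.

\subsection{Asymptotic framework and problem statement}\label{framework:sec}

Following \cite{GD}, we observe $m_n$-by-$n$ matrices
$Y_n=X_n+Z_n/\sqrt{n}$, subject to three assumptions.
\begin{enumerate}
\item {\em Invariant white noise:} $Z_n$ has i.i.d.\ entries of mean zero,
  variance one and finite fourth moment, and its law is unchanged by rotations
  of rows and of columns.
\item {\em Fixed signal singular values:}
  $X_n=U_n\diag(x_1,\ldots,x_r,0,\ldots,0)\,\tilde U_n'$, where $U_n$ and
  $\tilde U_n$ are arbitrary nonrandom orthogonal matrices, and
  $\V{x}=(x_1,\ldots,x_r)\geq 0$ does not depend on $n$.
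\item {\em Limiting aspect ratio:} $m=m_n\leq n$ and $m_n/n\to\beta\in(0,1]$.
\end{enumerate}
Unlike \cite{GD}, we do not ask that the $x_i$ be distinct.

The first assumption says exactly that $Z_n$ is standard Gaussian. Indeed,
rotating two columns shows that an entry has the law of the sum of two
independent copies of itself, divided by $\sqrt2$. Iterate this and apply the
central limit theorem. Other noise distributions are treated in Section
\ref{general:sec}.

\begin{defn}{\bf Asymptotic Loss.}
A {\em loss family} $L$ consists of functions $L_{m,n}(A,B)\geq0$ of pairs of
$m$-by-$n$ matrices, with $L_{m,n}(A,A)=0$. We write $L_\infty(\eta|\V{x})$
for the almost sure limit of $L_{m_n,n}(X_n,\Xh_\eta(Y_n))$, if there is one.
\end{defn}

\begin{defn}{\bf Conservative Shrinker.}
Put $\beta_+=1+\sqrt\beta$. A shrinker is {\em conservative} if it is
continuous and vanishes on $[0,\beta_++\varepsilon]$ for some $\varepsilon>0$.
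\end{defn}

The problem is to find one shrinker whose asymptotic loss, at every $\V{x}$,
is at most that of every conservative shrinker.

\subsection{Our contribution}

\begin{enumerate}
\item We show that the rank-$r$ model is, up to $o(1)$, a direct sum of $r$
  deterministic rank-one models (Lemma \ref{decouple:lem}). No separation
  between the $x_i$ is needed, and no inner products between the singular
  vectors of different spikes have to be estimated.
\item We solve the rank-one model, for all signal strengths, with a single
  pair of identities (Lemma \ref{chain:lem}).
\item We deduce the theorem of Gavish and Donoho (Theorem \ref{main:thm}),
  with almost sure convergence, for every rank and aspect ratio, and for both
  kinds of decomposable loss.
\end{enumerate}

\section{The Asymptotic Picture}

For $x\geq\beta^{1/4}$, set
\[
  y(x)=\sqrt{\Big(x+\frac1x\Big)\Big(x+\frac\beta x\Big)}\,,\qquad
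  c(x)=\sqrt{\frac{x^4-\beta}{x^4+\beta x^2}}\,,\qquad
  \ct(x)=\sqrt{\frac{x^4-\beta}{x^4+x^2}}\,.
\]
The function $y$ is an increasing homeomorphism of $[\beta^{1/4},\infty)$ onto
$[\beta_+,\infty)$, and $x(y)$ denotes its inverse. For $0\leq x<\beta^{1/4}$
we set $y(x)=\beta_+$ and $c(x)=\ct(x)=0$.

\subsection{Reduction to tridiagonal blocks}

\begin{lemma}\label{band:lem}{\bf Band form of the noise.}
Let $Z$ be $m$-by-$n$ standard Gaussian, with $1\leq r\leq m\leq n$. By
rotations that depend on $Z$ and do not involve the first $r$ rows or the
first $r$ columns, $Z$ can be brought to a matrix $G$ with
\[
  G_{jk}\sim\begin{cases}
    N(0,1) & |j-k|<r\\
    \chi_{n-k+1} & k=j+r\\
    \chi_{m-j+1} & j=k+r\\
    0 & |j-k|>r\,.
  \end{cases}
\]
\end{lemma}

\begin{proof}
For $\ell=1,\ldots,m$ in turn, rotate columns $\ell+r,\ldots,n$ so that the
part of row $\ell$ lying in them becomes a nonnegative multiple of $\V{e}_1$.
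Then rotate rows $\ell+r,\ldots,m$ to do the same for column $\ell$. Skip a
rotation if its range is empty.

Suppose that before step $\ell$ the corner $\{j,k\geq\ell\}$ is standard
Gaussian, as it is for $\ell=1$. Then after the step, the entries with
$\min(j,k)=\ell$ have the stated laws. The two rotations are functions of the
first row and column of that corner. They are therefore independent of the
smaller corner $\{j,k\geq\ell+1\}$, which remains standard Gaussian. Later
steps mix only rows and columns with index above $\ell+r$, where column $\ell$
and row $\ell$ vanish, so they leave row $\ell$ and column $\ell$ unchanged.
\end{proof}

After division by $\sqrt n$, only the two outermost diagonals of $G$ will
matter. To describe what they produce, we pad finite matrices with zeros and
compare them with the infinite matrix $J(x)$ of \eqref{J:eq}.

\begin{defn}{\bf Chain.}
A {\em chain with spike $x$} is a sequence of finite matrices $T_n$ such that
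$(T_n)_{11}=x$, \ $0\leq T_n\leq J(x)$, and $T_n\to J(x)$ entrywise.
\end{defn}

\begin{lemma}\label{decouple:lem}{\bf Decoupling of the spikes.}
There are nonrandom chains $T_{n,1},\ldots,T_{n,r}$, with spikes
$x_1,\ldots,x_r$, and random orthogonal matrices $O_n,\tilde O_n$ such that,
almost surely,
\begin{equation}\label{decouple:eq}
  O_nX_n\tilde O_n=\bigoplus_{i=1}^r x_i\,\V{e}_1\V{e}_1'\,,\qquad
  O_nY_n\tilde O_n=\bigoplus_{i=1}^r T_{n,i}+o(1)\,,
\end{equation}
where the two direct sums have the same block sizes.
\end{lemma}

\begin{proof}
Since $U_n'Z_n\tilde U_n$ is standard Gaussian, we may take
$X_n=\diag(x_1,\ldots,x_r,0,\ldots,0)$. The rotations of Lemma \ref{band:lem}
then fix $X_n$ and turn $Y_n$ into $X_n+G/\sqrt n$. Define an $m$-by-$n$
matrix $H_n$ by
\[
  (H_n)_{jk}=\begin{cases}
    \sqrt{1-(k-1)/n} & k=j+r\\
    \sqrt{\beta}\,\sqrt{1-(j-1)/m} & j=k+r\\
    0 & \text{otherwise.}
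  \end{cases}
\]
Chernoff's bound\footnote{For $z>1$ it reads
$P(\chi_d^2\geq dz)\leq(ze^{1-z})^{d/2}$, and for $0<z<1$ the same bound holds
for the lower tail. Now use $\log z+1-z\leq-(\sqrt z-1)^2$.} gives
$P(|\chi_d-\sqrt d|>t)\leq2e^{-t^2/2}$ for every $d$, and the tail of
$|N(0,1)|$ obeys the same bound. There are at most $(2r+1)n$ entries in the
band, so for every $\delta>0$,
\[
  P\Big(\max_{j,k}\big|G_{jk}/\sqrt n-(H_n)_{jk}\big|
    >\delta+\big|\sqrt{m/n}-\sqrt\beta\big|\Big)
  \leq 2(2r+1)\,n\,e^{-n\delta^2/2}\,.
\]
By Borel--Cantelli, the maximum tends to zero almost surely. A matrix
supported on $2r+1$ diagonals has norm at most $2r+1$ times its largest entry
in absolute value. Hence $G/\sqrt n=H_n+o(1)$.

The $(j,k)$ entry of $X_n+H_n$ vanishes unless $j\equiv k \pmod r$. Sorting
rows and columns by their residue modulo $r$ therefore splits $X_n+H_n$ into
$r$ blocks $T_{n,i}$. The $i$-th block has $x_i$ in its top left corner.
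Its superdiagonal entries lie in $[0,1]$ and each tends to $1$. Its
subdiagonal entries lie in $[0,\sqrt\beta]$ and each tends to $\sqrt\beta$.
All other entries are zero, so it is a chain with spike $x_i$.
\end{proof}

No further probability is needed for the main theorem.

\subsection{Singular values and vectors of one block}

\begin{lemma}\label{chain:lem}{\bf Asymptotics of a chain.}
Let $T_n$ be a chain with spike $x\geq0$. Let $t_n$ be its largest singular
value, with left and right singular vectors $\V{v}_n$ and $\vt_n$.
\begin{enumerate}
\item[(a)] We have $t_n\leq y(x)$, and all other singular values are at most
  $\beta_+$.
\item[(b)] If $x>\beta^{1/4}$, then $t_n\to y(x)$ and, after a common choice
  of sign, the first coordinates of $\V{v}_n$ and $\vt_n$ tend to $c(x)$ and
  $\ct(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\geq\beta^{1/4}$, put $q=\sqrt\beta/x^2$ and define positive sequences
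\[
  \V{a}=\Big(1,\ \frac{\sqrt\beta}{x},\ q,\ q\frac{\sqrt\beta}{x},\ q^2,\ \ldots\Big),
  \qquad
  \V{b}=\Big(1,\ \frac1x,\ q,\ \frac qx,\ q^2,\ \ldots\Big),
\]
in which moving two places to the right multiplies by $q$. With $J=J(x)$,
\begin{equation}\label{key:eq}
  J\V{b}=\Big(x+\frac1x\Big)\V{a}\,,\qquad
  J'\V{a}=\Big(x+\frac\beta x\Big)\V{b}\,.
\end{equation}
Indeed, $J\V{b}$ begins with
$\big(x+\frac1x,\ \sqrt\beta+q,\ \frac{\sqrt\beta+q}{x}\big)$, and $J'\V{a}$
begins with
$\big(x+\frac\beta x,\ 1+\sqrt\beta q,\ \frac{\sqrt\beta+\beta q}{x}\big)$.
These agree with the right sides because $\sqrt\beta=qx^2$. Each later
coordinate is $q$ times the one two places before it.

(a) Let $x\geq\beta^{1/4}$, and let $T$ be any finite matrix with
$0\leq T\leq J(x)$. By \eqref{key:eq}, $T'T\V{b}\leq y(x)^2\V{b}$. So the
conjugate of $T'T$ by the diagonal matrix with entries $b_k$ is nonnegative
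and has row sums at most $y(x)^2$. Its eigenvalues are then at most $y(x)^2$,
that is, $\norm{T}\leq y(x)$. (This is the Schur test.) If $x<\beta^{1/4}$,
then $J(x)\leq J(\beta^{1/4})$, so $0\leq T\leq J(x)$ again implies
$\norm{T}\leq\beta_+=y(x)$. In particular $t_n\leq y(x)$. Also
$0\leq T_n-x\V{e}_1\V{e}_1'\leq J(0)$, so $T_n$ differs by rank at most one
from a matrix of norm at most $\beta_+$. Weyl's inequality bounds its second
singular value by $\beta_+$.

(b) Now $q<1$, and summing geometric series gives
\[
  \norm{\V{a}}^2=\frac{1+\beta/x^2}{1-q^2}=\frac1{c(x)^2}\,,\qquad
  \norm{\V{b}}^2=\frac{1+1/x^2}{1-q^2}=\frac1{\ct(x)^2}\,.
\]
The unit vectors $\hat{\V{a}}=c(x)\V{a}$ and $\hat{\V{b}}=\ct(x)\V{b}$ thus
have first coordinates $c(x)$ and $\ct(x)$. Since
$\ct(x)/c(x)=y(x)/(x+1/x)$, they satisfy $J\hat{\V{b}}=y(x)\hat{\V{a}}$. By
dominated convergence, $T_n\hat{\V{b}}\to y(x)\hat{\V{a}}$ in $\ell^2$. As
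$\|T_n\hat{\V{b}}\|\leq t_n\leq y(x)$, we get $t_n\to y(x)$. Next, with
$\rho_n=\langle\hat{\V{b}},\vt_n\rangle^2$, part (a) gives
\[
  \|T_n\hat{\V{b}}\|^2\leq\rho_n\,y(x)^2+(1-\rho_n)\,\beta_+^2\,.
\]
The left side tends to $y(x)^2>\beta_+^2$, which forces $\rho_n\to1$. So, with
the right sign, $\vt_n\to\hat{\V{b}}$, and then
$\V{v}_n=T_n\vt_n/t_n\to\hat{\V{a}}$.
\end{proof}

The phase transition at $x=\beta^{1/4}$ is simply the point where the ratio
$q$ equals $1$.

\section{Characterization of the Optimal Shrinker}

\begin{defn}{\bf Invariant, Decomposable and Continuous Losses.}
A loss family is {\em orthogonally invariant} if
$L_{m,n}(OA\tilde O,OB\tilde O)=L_{m,n}(A,B)$ for all orthogonal $O,\tilde O$.
It is {\em sum-decomposable} if
\[
  L_{m,n}(\oplus_iA_i,\oplus_iB_i)=\sum_iL_{m_i,n_i}(A_i,B_i)
\]
whenever $A_i$ and $B_i$ are both $m_i$-by-$n_i$, and {\em max-decomposable}
if this holds with $\max_i$ in place of $\sum_i$. It is {\em continuous} if
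each map $B\mapsto L_{m,n}(A,B)$ is continuous.
\end{defn}

The squared Frobenius, nuclear and operator norms of $A-B$ are examples. With
$s=\sqrt{1-c^2}$ and $\stt=\sqrt{1-\ct^2}$, define
\[
  A(x)=\begin{bmatrix}x&0\\0&0\end{bmatrix},\qquad
  B(\eta,x)=\eta\begin{bmatrix}c(x)\ct(x)&c(x)\stt(x)\\
    s(x)\ct(x)&s(x)\stt(x)\end{bmatrix},
\]
and let $F(\eta,x)=L_{2,2}(A(x),B(\eta,x))$.

\begin{thm}\label{main:thm}
{\bf The optimal singular value shrinker} {\rm\cite[Theorem 1]{GD}}{\bf.}
Let $L$ be a continuous, orthogonally invariant loss family that is sum- or
max-decomposable. Assume the following.
\begin{enumerate}
\item[(i)] For each $x\geq\beta^{1/4}$, the function $F(\cdot,x)$ has a unique
  minimizer $\eta^{**}(x)$ on $[0,\infty)$. Moreover, $\eta^{**}$ is
  conservative on $[\beta^{1/4},\infty)$, meaning that it is continuous and
  vanishes near $\beta^{1/4}$.
\item[(ii)] There is $x_0\geq\beta^{1/4}$ such that
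  $F(\eta^{**}(x),x)\geq L_{1,1}(x,0)$ on $[\beta^{1/4},x_0]$, with equality
  at $x_0$.
\end{enumerate}
Put
\[
  \eta^*(y)=\begin{cases}\eta^{**}(x(y)) & y\geq y(x_0)\\
    0 & 0\leq y<y(x_0)\,.\end{cases}
\]
Then, for every conservative shrinker $\eta$, every $r\geq1$ and every signal
$\V{x}=(x_1,\ldots,x_r)$, both asymptotic losses exist and
\[
  L_\infty(\eta^*|\V{x})\leq L_\infty(\eta|\V{x})\,.
\]
\end{thm}

\subsection{Discussion}

\begin{itemize}
\item Continuity of $L$ is not listed among the hypotheses in \cite{GD}. It is
  used there when limits are taken inside the loss, and it is stated
  explicitly in the companion paper \cite{DGJ}. Section \ref{cont:sec} shows
  that the theorem is false without it.
\item The crossing point $x_0$ is kept to match the original statement. We
  will see that $\eta^{**}$ already vanishes on $[\beta^{1/4},x_0]$. Thus
  $\eta^*$ is itself conservative, and no argument about joining two shrinkers
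  is required.
\end{itemize}

It remains to carry the block structure from $Y_n$ to $\Xh_\eta(Y_n)$, and
from there to the loss.

\subsection{Stability of shrinkage}

The following fact about functional calculus is standard. It takes the place
of perturbation theory for singular vectors.

\begin{lemma}\label{stable:lem}{\bf Shrinkage preserves small errors.}
Let $\eta$ be continuous with $\eta(0)=0$. If $M_n$ are matrices of any sizes
with bounded norms, then $\Xh_\eta(M_n+o(1))=\Xh_\eta(M_n)+o(1)$.
\end{lemma}

\begin{proof}
Let $K$ bound the norms of all matrices involved. For an odd polynomial
$p(y)=\sum_kp_ky^{2k+1}$ we have $\Xh_p(M)=\sum_kp_k(MM')^kM$, and the claim
for $p$ follows by telescoping the products. Given $\delta>0$, the Weierstrass
theorem, applied to the odd extension of $\eta$, provides such a $p$ with
$|p-\eta|\leq\delta$ on $[0,K]$. By \eqref{shrink:eq},
$\|\Xh_p(M)-\Xh_\eta(M)\|\leq\delta$ whenever $\norm{M}\leq K$. Let
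$\delta\to0$.
\end{proof}

\subsection{Evaluating the asymptotic loss}

\begin{lemma}\label{formula:lem}{\bf The loss of a conservative shrinker.}
Let $L$ be continuous, orthogonally invariant and sum-decomposable, and let
$\eta$ be conservative. Then
\begin{equation}\label{formula:eq}
  L_\infty(\eta|\V{x})=\sum_{i=1}^rF\big(\eta(y(x_i)),x_i\big)\,.
\end{equation}
If instead $L$ is max-decomposable, the sum is replaced by a maximum.
\end{lemma}

\begin{proof}
We work on the event where \eqref{decouple:eq} holds. Rotating $X_n$ and
$\Xh_\eta(Y_n)$ together does not change the loss, and we do so freely. By
Lemmas \ref{decouple:lem} and \ref{stable:lem}, we may then assume
\[
  X_n=\bigoplus_i x_i\V{e}_1\V{e}_1'\,,\qquad
  \Xh_\eta(Y_n)=\bigoplus_i\Xh_\eta(T_{n,i})+o(1)\,.
\]

Consider the $i$-th block. By Lemma \ref{chain:lem}(a),
$\Xh_\eta(T_{n,i})=\eta(t_n)\V{v}_n\vt_n'$. If $x_i\leq\beta^{1/4}$, this is
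zero, and so is $B(\eta(y(x_i)),x_i)$. Otherwise, rotate all rows of the block
but the first, and all columns but the first, so that $\V{v}_n$ and $\vt_n$
have a nonnegative second coordinate followed by zeros. This fixes
$x_i\V{e}_1\V{e}_1'$. By Lemma \ref{chain:lem}(b), the block becomes
$B(\eta(y(x_i)),x_i)\oplus0+o(1)$. Now move the first two rows and columns of
each block to the front. The result is
\[
  X_n=\mathcal{A}\oplus0\,,\qquad \Xh_\eta(Y_n)=\mathcal{B}\oplus0+o(1)\,,
\]
where $\mathcal{A}=\oplus_iA(x_i)$ and
$\mathcal{B}=\oplus_iB(\eta(y(x_i)),x_i)$ are $2r$-by-$2r$.

Next we confine the error to a corner of fixed size. The matrix
$\oplus_iT_{n,i}$ has at most $r$ singular values above $\beta_+$. By Weyl's
inequality, $Y_n$ eventually has at most $r$ above $\beta_++\varepsilon$, so
$\rank\Xh_\eta(Y_n)\leq r$. We can therefore rotate the last $m-2r$ rows so
that only the first $r$ of them are nonzero in $\Xh_\eta(Y_n)$, and likewise
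the last $n-2r$ columns. This fixes $\mathcal{A}\oplus0$ and
$\mathcal{B}\oplus0$. Now $\Xh_\eta(Y_n)=C_n\oplus0$, where $C_n$ is
$3r$-by-$3r$ and tends to $\mathcal{B}\oplus0_{r\times r}$. Common zero blocks
contribute nothing to a decomposable loss, so
\[
  L_{m,n}(X_n,\Xh_\eta(Y_n))=L_{3r,3r}(\mathcal{A}\oplus0_{r\times r},C_n)
  \longrightarrow
  L_{3r,3r}(\mathcal{A}\oplus0_{r\times r},\mathcal{B}\oplus0_{r\times r})\,.
\]
By decomposability, this limit is the asserted sum or maximum.
\end{proof}

\paragraph{Proof of Theorem \ref{main:thm}.}
Decomposability gives $F(0,x)=L_{1,1}(x,0)$. So (ii) says that $0$ is a
minimizer of $F(\cdot,x)$ for $x\in[\beta^{1/4},x_0]$, and by uniqueness
$\eta^{**}=0$ there. Hence $\eta^*(y)=\eta^{**}(x(y))$ for all $y\geq\beta_+$,
and $\eta^*$ is conservative by (i). Lemma \ref{formula:lem} applies to both
$\eta^*$ and $\eta$, and we compare the two formulas term by term. If
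$x_i\leq\beta^{1/4}$, both terms equal $F(0,x_i)$. If $x_i>\beta^{1/4}$, the
term for $\eta^*$ is $F(\eta^{**}(x_i),x_i)$, the minimum of $F(\cdot,x_i)$.
Sums and maxima preserve these inequalities.
\qed

\section{Extensions}

This section is not needed for the proof above.

\subsection{General white noise}\label{general:sec}

Gavish and Donoho also consider noise that is not invariant, together with
random signal vectors. Let $Z_n$ be the upper left $m_n$-by-$n$ corner of an
infinite array of i.i.d.\ variables with mean zero, variance one and finite
fourth moment. Let $U_n$ and $\tilde U_n$ be Haar distributed, independent of
each other and of the noise.

Here, and only here, we quote random matrix theory \cite{YBK,BY,BS}. Almost
surely, the empirical distribution of the singular values of $Z_n/\sqrt n$
converges weakly to a law that depends only on $\beta$, with a density that is
positive on $(1-\sqrt\beta,1+\sqrt\beta)$ and zero elsewhere. Moreover, the
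smallest and largest singular values converge almost surely to the two
endpoints.

\begin{cor}
Theorem \ref{main:thm} holds in this model as well.
\end{cor}

\begin{proof}
Let $Z_n=P_n\Sigma_n\tilde P_n'$ be a full singular value decomposition, and
let $\Gamma_n$ be the matrix $\Sigma_n$ for an independent Gaussian array. By
the quoted results, the empirical quantile functions of the singular values of
$\Sigma_n/\sqrt n$ and $\Gamma_n/\sqrt n$ converge pointwise on $[0,1]$ to one
continuous function. They are monotone, so the convergence is uniform, and
$(\Sigma_n-\Gamma_n)/\sqrt n=o(1)$. Thus
\[
  U_n'Y_n\tilde U_n=\diag(x_1,\ldots,x_r,0,\ldots,0)+Z_n^\circ/\sqrt n+o(1)\,,
  \qquad Z_n^\circ=(U_n'P_n)\,\Gamma_n\,(\tilde U_n'\tilde P_n)'\,.
\]
The outer factors of $Z_n^\circ$ are independent Haar matrices, independent of
$\Gamma_n$, so $Z_n^\circ$ is standard Gaussian. Therefore
\eqref{decouple:eq} holds, and it is the only property of the model used in
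Lemma \ref{formula:lem}.
\end{proof}

\subsection{Continuity of the loss is needed}\label{cont:sec}

Take $m_n=n$, so that $\beta=1$ and $c^2=\ct^2=1-1/x^2$. With $\norm{\cdot}_*$
the nuclear norm, consider
\[
  L_{m,n}(A,B)=\norm{A-B}_*+\rank\big(AA'BB'A-AB'BA'A\big)\,.
\]
This loss family is orthogonally invariant and sum-decomposable. Let
$A=x\V{u}\tilde{\V{u}}'$ and $B=\eta\V{v}\vt'$, with all four vectors of unit
length. The matrix inside the rank is then
\begin{equation}\label{defect:eq}
  x^3\eta^2\big(\langle\V{u},\V{v}\rangle^2
   -\langle\tilde{\V{u}},\vt\rangle^2\big)\,\V{u}\tilde{\V{u}}'\,.
\end{equation}
Since $c=\ct$, the rank term does not affect $F$. The identity
$\norm{\Delta}_*^2=\norm{\Delta}_F^2+2|\det\Delta|$ for $2$-by-$2$ matrices
gives
\[
  F(\eta,x)^2=x^2+\eta^2-2\eta\,(x-2/x)\,.
\]
So (i) and (ii) hold, with $\eta^{**}(x)=(x-2/x)_+$ and $x_0=\sqrt2$.

Now let $r=1$ and $x_1=2$. By Lemmas \ref{decouple:lem} and \ref{chain:lem},
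$\Xh_{\eta^*}(Y_n)$ eventually has rank exactly one. By Lemma
\ref{formula:lem}, its nuclear norm error tends to $F(1,2)=\sqrt3$. For each
$n\geq2$, the two squared inner products in \eqref{defect:eq} differ almost
surely. This is clear for pure Gaussian noise, whose top left and right
singular vectors span independent uniform lines, and the law of $Y_n$ is
absolutely continuous with respect to that of pure noise. Hence
$L_\infty(\eta^*|2)=\sqrt3+1$. The zero shrinker is conservative and has loss
$2<\sqrt3+1$, so the conclusion of Theorem \ref{main:thm} fails.

\section{Conclusion}

We have derived the optimal shrinkage theorem from one random approximation,
\eqref{decouple:eq}, and one pair of identities, \eqref{key:eq}. The first
separates the spikes, and the second solves each of them.

As in \cite{GD}, the theorem concerns conservative shrinkers. For the
Frobenius and operator norm losses, the minimizer $\eta^{**}$ is continuous on
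$(\beta^{1/4},\infty)$ but does not vanish near $\beta^{1/4}$, so hypothesis
(i) fails. Formula \eqref{formula:eq} is still useful. Multiply
$\eta^{**}(x(y))$ by a continuous nonnegative cutoff that vanishes up to
$\beta_++\varepsilon/2$ and equals one from $\beta_++\varepsilon$ on. The
result is conservative, and it dominates every conservative shrinker at each
signal with no $y(x_i)$ in $(\beta_+,\beta_++\varepsilon)$. Removing the cutoff
requires finer information about the singular values at the bulk edge, which
we do not pursue; see \cite{DGJ} for the covariance model.

\end{document}
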